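\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Base collapse by comparing cores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A holographic algorithm encodes a variable with $n$ values on $t$ matchgate wires, through an $n\times 2^t$ matrix called its base. Xia proved that $r$ wires suffice if the base has a matchgate cover of rank $2^r$, and that $\lfloor\log_2 n\rfloor$ wires suffice if the base has a full rank matchgate realizer, or if the left side of the problem is one symmetric function.

We give a short proof of all three statements. Instead of reducing a matchgate to a canonical form, we construct the one matchgate that the collapse needs, and test it only on assignments of Hamming weight at most two. The proof is complete from the definition of a matchgate and works over any field.
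\end{abstract}

\section{Introduction}

A holographic algorithm \cite{Val} evaluates a counting problem on a planar graph by turning it into a weighted sum over perfect matchings, which is computable in polynomial time \cite{TF,Kas}. Each vertex is replaced by a planar gadget, called a matchgate, and each edge by a bunch of $t$ wires. An $n\times 2^t$ matrix $M$, the base, translates the $n$ values of an edge into the $2^t$ states of its bunch. A base collapse theorem says that the same work can be done with fewer wires.

Cai and Lu \cite{CL} proved a collapse for $n=2$. Cai and Fu \cite{CF} treated $n=3,4$, assuming a generator of full rank. General $n$ was settled by Chen \cite{Chen} under a full rank assumption, and by Xia \cite{Xia} under any one of three conditions: a full rank matchgate realizer, a matchgate cover, or a single symmetric function on the left side. We prove Xia's three theorems \cite[Theorems 5.1--5.3]{Xia}, with no added assumption.

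Both proofs for general $n$ first develop a structure theory of matchgates. Chen derives from the matchgate identities, through wedge products of columns, that the rank of a matchgate is a power of two. He then finds a nonsingular submatrix indexed by subcubes, and proves that a matchgate of full rank has a matchgate inverse. Xia, extending \cite{LX}, introduces five invertible transformations and follows their effect on an underlying graph. A seven-step elimination then reaches a canonical form, from which the collapse is deduced. The symmetric case takes a further decomposition of the row space of $M$. A third view of this structure is through Grassmann variables and Gaussian integrals \cite{Bra}, where its counterpart is the Schmidt decomposition of a fermionic Gaussian state (see \cite{SB}).

We replace the structure theory by one observation. A normalized matchgate is determined by its values on pairs of wires, its core. When we attach a matchgate $Y$ whose core vanishes on pairs of inputs, the core changes in a transparent way, except on pairs of outputs. That part need not be computed, because $Y$ has a free additive parameter for each such pair. So a factorization of the small matrix of input--output values lifts at once to a factorization of the whole matchgate. This gives both the collapse and the bound on the number of wires. There is no elimination, no inversion of a matchgate, and no determinant or Pfaffian calculation.

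Several ingredients are borrowed. The two facts about cores that we use are standard \cite{CCL,CG}, and are also preliminaries of \cite{Xia}. We include their short proofs. The closest precedent of our Lemma \ref{lem:attach} is \cite[Theorem 3.1]{Xia}, which finds the core of a product when both factors have bipartite underlying graphs. Keeping a submatrix of the base and moving the rest into the recognizers is the plan of \cite{CF,Chen}. Our contribution is the direct route from cores to the collapse.

Section \ref{sec:pre} contains the definitions and the standard facts. The observation above is proved in Section \ref{sec:trans}, and it is used to factor a matchgate in Section \ref{sec:fact}. The collapse theorems follow in Section \ref{sec:collapse}.

\section{Preliminary}\label{sec:pre}

All values lie in a fixed field, for example the complex numbers.

\subsection{Counting problem and Holant theorem}

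Let $\mathbf F$ and $\mathbf H$ be indexed families of functions whose variables range over one finite domain. An instance of $\#\mathbf F|\mathbf H$ is a plane bipartite graph. Each left vertex carries a member of $\mathbf F$ and each right vertex a member of $\mathbf H$, applied to the incident edges in their planar order. The value of the instance is the sum, over all assignments to the edges, of the product of these functions. Two problems are \emph{result equivalent} if their functions correspond in such a way that corresponding instances have equal values.

We write left functions as row vectors and right functions as column vectors. For a matrix $M$, put
\[
\mathbf FM=\{FM^{\otimes k}: F\in\mathbf F\},\qquad
M\mathbf H=\{M^{\otimes k}H: H\in\mathbf H\},
\]
where $k$ is the arity of the function concerned.

\begin{theorem}[Holant theorem \cite{Val}]\label{thm:holant}
The problems $\#\mathbf F|M\mathbf H$ and $\#\mathbf FM|\mathbf H$ are result equivalent.
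\end{theorem}

Indeed, both values are the sum obtained by placing a copy of $M$ in the middle of every edge.

\subsection{Matchgate}

A \emph{matchgate} is an edge-weighted graph drawn in a disk without crossings, together with dangling edges of weight $1$, its \emph{wires}, which run to the boundary. We identify a Boolean assignment to the wires with the set $Z$ of wires assigned $1$. A \emph{$Z$-matching} is a set of edges that covers every vertex exactly once and whose wires are exactly $Z$. Its weight is the product of its edge weights. The function of the matchgate sends $Z$ to the total weight $\Gamma(Z)$ of the $Z$-matchings. We call this function a matchgate too.

Draw $s$ wires to the left as inputs and the other $t$ to the right as outputs, each side numbered from the top. The function becomes a $2^s\times2^t$ matrix $P(S,T)$. Products, tensor products and transposes of matchgates are matchgates: we join, stack or mirror the drawings. So are scalar multiples: we add an isolated weighted edge.

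A single vertex with two wires realizes the \emph{flip} $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and a single vertex with one input realizes $\left(\begin{smallmatrix}0\\1\end{smallmatrix}\right)$. Multiplying these by a flip gives $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1\\0\end{smallmatrix}\right)$. A \emph{restriction} is a tensor product of matrices of these four kinds. It is a matchgate that passes each wire on, flips it, or fixes it to a constant. If $\Pi$ is a restriction, then $M\Pi$ consists of some of the columns of $M$.

\begin{definition}
An $n\times2^t$ matrix $M$ is the \emph{base of a holographic algorithm} for $\#\mathbf F|M\mathbf H$ if all members of $\mathbf FM$ (the generators) and of $\mathbf H$ (the recognizers) are matchgates. Here each variable with $2^t$ values is read as a bunch of $t$ consecutive wires.
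\end{definition}

\subsection{The core of a matchgate}

A matchgate $\Gamma$ is \emph{normal} if $\Gamma(\emptyset)=1$. Its \emph{core} is then the list of values $\Gamma(Z)$ with $|Z|=2$. The next two theorems say that the core determines the matchgate, and that it can be chosen freely.

\begin{theorem}[\cite{CCL,CG}]\label{thm:unique}
Two normal matchgates with the same core are the same function.
\end{theorem}

\begin{proof}
We use the path switching argument of graphical condensation \cite{Kuo,Ciu}. A normal matchgate $\Gamma$ has an even number of vertices, so it vanishes on sets of odd size. Let $Z=\{z_1,\dots,z_m\}$ in boundary order, with $m\ge4$ even. Put $Z_1=\emptyset$ and $Z_i=\{z_1,z_i\}$ for $i>1$. We claim that
\[
\sum_{i=1}^m(-1)^i\,\Gamma(Z_i)\,\Gamma(Z\setminus Z_i)=0 .
\]
This expresses $\Gamma(Z)$ by values on smaller sets, so the theorem follows by induction.

The $i$th term sums over pairs of a $Z_i$-matching and a $(Z\setminus Z_i)$-matching. Their symmetric difference consists of disjoint cycles and paths, and the paths pair up the wires of $Z$. The paths do not cross, so the one starting at $z_i$ ends at some $z_j$ with $j-i$ odd. Exchange the two matchings along this path. We get a pair of the same weight in the $j$th term, and repeating the operation brings us back. Hence all contributions cancel.
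\end{proof}

\begin{theorem}[\cite{CCL,CG}]\label{thm:exist}
Let $w$ assign a weight to every pair of wires. There is a normal matchgate with core $w$, and it has the form
\begin{equation}\label{eq:pairing}
\Gamma(Z)=\sum_{\mu}\pm\prod_{e\in\mu}w(e),
\end{equation}
where $\mu$ ranges over the partitions of $Z$ into pairs, and the signs do not depend on $w$.
\end{theorem}

\begin{proof}
Take a hexagon $a,p,b,c,q,d$ with edges of weight $1$, add the edge $pq$ of weight $-1$, and attach wires at $a,b,c,d$. This is the crossover gadget of \cite{CG}. Its value is $1$ on $\emptyset$, $\{a,c\}$ and $\{b,d\}$, is $-1$ on $\{a,b,c,d\}$, and is $0$ otherwise.

Place one vertex $v_i$ for each wire $i$ on a circle, in general position, and draw all chords. Replace each crossing by the gadget, and give one segment of the chord $v_iv_j$ the weight $w(\{i,j\})$. Outside the circle, join $v_i$ to a new vertex that carries wire $i$. The gadgets allow a chord to be used only as a whole, and contribute $-1$ when two used chords cross. The vertex $v_i$ lies on one used chord if $i\in Z$, and on none otherwise. This gives (\ref{eq:pairing}), with a positive sign when $|Z|\le2$.
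\end{proof}

\section{One matchgate transformation}\label{sec:trans}

For a normal matchgate $P$ in matrix form, we write the core as a triple $(A,B,D)$, where
\[
A(S)=P(S,\emptyset),\qquad B_{ij}=P(\{i\},\{j\}),\qquad D(T)=P(\emptyset,T).
\]
Here $S$ is a pair of inputs, $T$ is a pair of outputs, and $B$ is an $s\times t$ matrix. For example, the identity matrix on $r$ wires has core $(0,I_r,0)$.

\begin{lemma}\label{lem:attach}
Let $P$ be a normal matchgate with $t$ outputs and core $(A,B,D)$. Let $C$ be any $t\times u$ matrix, and let $D'$ be any weights on the pairs of $u$ wires. There is a matchgate $Y$ such that $PY$ is normal with core $(A,BC,D')$.
\end{lemma}

\begin{proof}
Take $Y$ from Theorem \ref{thm:exist} with core $(0,C,E)$, where $E$ will be chosen below. Pairs of inputs have weight $0$, so a nonzero term of (\ref{eq:pairing}) for $Y(T,U)$ pairs every input in $T$ with an output in $U$. Hence $Y(T,U)=0$ unless $|U|-|T|$ is even and nonnegative, and $Y(T,U)$ does not depend on $E$ when $|T|=|U|$. For $|U|=0,1,2$, the product formula $(PY)(S,U)=\sum_TP(S,T)Y(T,U)$ therefore gives
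\begin{align*}
(PY)(S,\emptyset)&=P(S,\emptyset),\\
(PY)(\{i\},\{k\})&=\sum_jB_{ij}C_{jk},\\
(PY)(\emptyset,U)&=E(U)+\sum_{|T|=2}D(T)\,Y(T,U)\qquad(|U|=2).
\end{align*}
By the first two lines, $PY$ is normal and its core begins with $A$ and $BC$. The sum in the last line does not depend on $E$, so we can choose each $E(U)$ to make that line equal to $D'(U)$.
\end{proof}

Transposition turns the core $(A,B,D)$ into $(D,B^{\mathsf T},A)$. So the lemma has a mirror image: for any matrix $L$ with $s$ columns and any weights $A'$, there is a matchgate $X$ such that $XP$ is normal with core $(A',LB,D)$.

\section{Factorization}\label{sec:fact}

\begin{theorem}\label{thm:factor}
Let $P$ be a nonzero matchgate with $t$ outputs. Then $\rank P=2^r$ for some integer $r$, and there are a $2^t\times2^r$ restriction $\Pi$ and a $2^r\times2^t$ matchgate $V$ such that
\[
P\,\Pi\,V=P.
\]
\end{theorem}

\begin{proof}
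First let $P$ be normal, with core $(A,B,D)$. Put $r=\rank B$, and choose a set $J$ of $r$ independent columns of $B$, forming the submatrix $B_J$. There are matrices $C$ and $L$ with
\[
B_JC=B,\qquad LB_J=I_r .
\]
Let $\Pi$ pass the wires in $J$ and fix the others to $0$. Then $P\Pi$ is normal with core $(A,B_J,D_J)$, where $D_J$ is $D$ on the pairs inside $J$.

By Lemma \ref{lem:attach}, there is a matchgate $V$ such that $P\Pi V$ is normal with core $(A,B_JC,D)$. This is the core of $P$, so $P\Pi V=P$ by Theorem \ref{thm:unique}. In particular $\rank P\le2^r$.

By the lemma and its mirror image, there are matchgates $Y$ and $X$ such that $P\Pi Y$ has core $(A,B_J,0)$ and $XP\Pi Y$ has core $(0,LB_J,0)=(0,I_r,0)$, both being normal. By Theorem \ref{thm:unique}, $XP\Pi Y$ is the identity matrix of order $2^r$. So $\rank P\ge2^r$.

For general $P$, pick an entry $c=P(S,T)\ne0$. Let $\Phi$ flip the inputs in $S$, and let $\Psi$ flip the outputs in $T$. Then $P'=c^{-1}\Phi P\Psi$ is normal and has the rank of $P$. From $P'\Pi'V'=P'$ we get $P(\Psi\Pi')(V'\Psi)=P$, and $\Psi\Pi'$ is again a restriction.
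\end{proof}

\section{Base collapse}\label{sec:collapse}

Throughout this section, $M$ is the $n\times2^t$ base of a holographic algorithm for $\#\mathbf F|M\mathbf H$. We give $\Pi$ to the generators and $V$ to the recognizers.

\begin{lemma}\label{lem:newbase}
Let $\Pi$ and $V$ be matchgates of sizes $2^t\times2^r$ and $2^r\times2^t$. Then the $n\times2^r$ matrix $N=M\Pi$ is the base of a holographic algorithm for $\#\mathbf F|(M\Pi V)\mathbf H$.
\end{lemma}

\begin{proof}
The problem is $\#\mathbf F|N(V\mathbf H)$. Its generators $FN^{\otimes k}=(FM^{\otimes k})\Pi^{\otimes k}$ and its recognizers $V^{\otimes k}H$ are products of matchgates.
\end{proof}

It remains to choose the matchgate to be factored, so that inserting $\Pi V$ changes nothing.

\begin{definition}[\cite{Xia}]
A \emph{matchgate cover} of $M$ is a matchgate with $t$ outputs whose row space contains the rows of $M$. A \emph{full rank matchgate realizer} of $M$ is a matrix $Q$ such that $QM$ is a matchgate of the same rank as $M$.
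\end{definition}

\begin{theorem}[{\cite[Theorems 5.1 and 5.2]{Xia}}]\label{thm:cover}
Assume one of the following.
\begin{enumerate}
\item $M$ has rank $2^r$ and has a full rank matchgate realizer.
\item $M$ has a matchgate cover of rank $2^r$.
\end{enumerate}
Then the same problem $\#\mathbf F|M\mathbf H$ has a holographic algorithm with a base of size $n\times2^r$.
\end{theorem}

\begin{proof}
If $Q$ is a full rank matchgate realizer, then $QM$ and $M$ have the same row space, so $QM$ is a cover. Thus in both cases there is a cover $P$ of rank $2^r$. Take $\Pi$ and $V$ from Theorem \ref{thm:factor}. Right multiplication by $\Pi V$ fixes the rows of $P$, and hence those of $M$. So $M\Pi V=M$, and Lemma \ref{lem:newbase} finishes the proof.
\end{proof}

In the first case $2^r\le n$, so $r\le\lfloor\log_2n\rfloor$. By Theorem \ref{thm:factor}, the rank of a nonzero base with such a realizer is automatically a power of two.

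\begin{theorem}[{\cite[Theorem 5.3]{Xia}}]\label{thm:sym}
Assume $\mathbf F=\{F\}$, where $F$ is symmetric. Then a problem result equivalent to $\#\{F\}|M\mathbf H$ has a holographic algorithm with a base of size $n\times2^r$, where $r\le\lfloor\log_2n\rfloor$.
\end{theorem}

\begin{proof}
Let $G=FM^{\otimes k}$ be the generator. It suffices to find $\Pi$ and $V$ as in Lemma \ref{lem:newbase}, with $2^r\le n$ and
\begin{equation}\label{eq:fix}
G\,(\Pi V)^{\otimes k}=G .
\end{equation}
For then, by Theorem \ref{thm:holant}, both $\#\{F\}|(M\Pi V)\mathbf H$ and $\#\{F\}|M\mathbf H$ are result equivalent to $\#\{G\}|\mathbf H$.

If $G=0$ or $k=0$, take $r=0$, let $\Pi$ fix all wires to $0$, and put $V=\Pi^{\mathsf T}$. Otherwise, bend the first $k-1$ bunches of $G$ to the left. This displays $G$ as a nonzero matchgate $P$ whose outputs are the last bunch. Take $r$, $\Pi$ and $V$ from Theorem \ref{thm:factor}. Every row of $P$ is a linear combination of rows of $M$, so $2^r=\rank P\le n$. The equation $P\Pi V=P$ says that applying $\Pi V$ to the last bunch leaves $G$ unchanged. Since $F$ is symmetric, $G$ is invariant under permutations of its bunches, so the same holds for every bunch. Applying $\Pi V$ to the bunches one after another gives (\ref{eq:fix}).
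\end{proof}

In both theorems the new base consists of $2^r$ columns of the old one, and the left functions are unchanged. The last proof needs only that $F$ is invariant under cyclic shifts of its variables, since these already carry the last bunch to every other.

Some condition on the algorithm is necessary. Liu and Meng \cite{LM} recently showed that with several left functions, already for $n=3$, the number of wires needed for a result equivalent problem is unbounded. They also use pure spinors to find further cases in which a matchgate cover of small rank exists and yields a collapse.

\end{document}
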